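\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\NI}{\noindent}
\newcommand{\MS}{\medskip}
\newcommand{\QED}{\hfill$\Box$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\title{Counting toric symplectic manifolds with given cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

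\begin{document}

\begin{abstract}
We show that only finitely many toric symplectic manifolds share a given integral cohomology ring and symplectic class. This removes both Chern class hypotheses from the finiteness theorem of Borisov and McDuff, and the proof also applies to the moment polytopes of orbifolds. We then make finiteness uniform: once the dimension $2n$ and the second Betti number are fixed, the number of toric structures on a symplectic manifold is at most polynomial in the ratio of its volume to the $n$th power of its Gromov width. An upper bound on this ratio leaves only finitely many fans, while a large ratio forces a toric fibration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Borisov and McDuff proved in \cite[Thm.~1.2]{McD} that a toric symplectic manifold is determined, up to finitely many possibilities, by its integral cohomology ring together with the three classes $[\om]$, $c_1$ and $c_2$. Their theorem belongs to the circle of rigidity problems posed by Masuda and Suh \cite{MS}, and extends a four-dimensional result of Karshon--Kessler--Pinsonnault \cite{KKP}. The Hirzebruch surfaces show that $[\om]$ is needed. For the other two classes, \cite[Rmk.~1.3(iii)]{McD} leaves the following open.

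\begin{quest}\label{qu:1}
Is there still finiteness if one fixes only the ring and the symplectic class?
\end{quest}

When $[\om]$ is integral the moment polytope is a lattice polytope of known volume, and the answer is yes; cf. \cite[Rmk.~3.2]{McD}. We shall see that it is always yes, and then estimate the number of possibilities.

All our manifolds are closed and connected, of dimension $2n\ge 4$. Let $T$ be an $n$-torus with Lie algebra $\ft$ and integral lattice $\ft_\Z$. We describe a polytope with $N$ facets $F_1,\dots,F_N$ by
$$
\De=\De(\ka)=\bigl\{\xi\in\ft^*:\ \ell_i(\xi):=\ka_i-\langle\eta_i,\xi\rangle\ge0,\ i=1,\dots,N\bigr\},
$$
where the outward conormals $\eta_i\in\ft_\Z$ are primitive and the $\ka_i$ are real. Our polytopes are always simple. We call $\De$ {\bf smooth} if the conormals at each vertex are a basis of $\ft_\Z$. By Delzant \cite{Del}, toric symplectic manifolds correspond to smooth polytopes; here manifolds are counted up to equivariant symplectomorphism (allowing automorphisms of $T$), and polytopes up to $GL(n,\Z)$ and translations. A general $\De$ is the moment polytope of a toric symplectic orbifold, which it determines up to integer labels on the facets \cite{LT}. In either case $M_\De$ denotes the underlying space, which is the toric variety given by the normal fan of $\De$, and $[\om]\in H^2(M_\De;\R)$ denotes the symplectic class. We normalize so that $\int\om^n=n!\Vol(\De)$.

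\begin{thm}\label{thm:fin}
Let $R$ be a graded ring and let $a\in R\otimes\R$. There are only finitely many toric symplectic manifolds $(M,\om,T)$ that admit a graded ring isomorphism $H^*(M;\Z)\to R$ taking $[\om]$ to $a$. More generally, there are only finitely many simple rational polytopes $\De$ for which $M_\De$ admits such an isomorphism.
\end{thm}

The proof, in \S\ref{s:fin}, uses only a small part of the ring. In the smooth case this consists of the lattice $\La=H^2(M;\Z)$, the class $a=[\om]$, and the form
$$
Q(\al,\beta)=\int_M\al\,\beta\,\om^{n-2}.
$$
We call $(\La,a,Q)$ the {\bf Hodge--Riemann lattice} of $(M,\om)$. The idea of applying the Hodge index theorem to $Q$ is Borisov's. In \cite{McD} the Chern classes are used to bound the degrees and self-intersections of the toric divisors. We bound these instead by first showing that $Q$ prevents $\De$ from being long in any lattice direction.

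\begin{rmk}\rm (i) Integer coefficients are essential. The products of two spheres of areas $2^k$ and $2^{-k}$ all have the same ring and symplectic class over $\Z[\frac12]$.
\MS

\NI (ii) In contrast to the integral case, the form $Q$ cannot be replaced by the volume. Let $\phi$ be the golden ratio and take the product of four spheres of areas $1,\phi,\phi^k,\phi^{-k}$. The volume does not depend on $k$. Nor does the isomorphism type of $(\La,a)$, since the period group is always $\Z[\phi]$.
\MS

\NI (iii) Pabiniak and Tolman \cite{PT} showed that for certain Bott manifolds the ring and the symplectic class determine the symplectomorphism type. In general they do not even determine the homotopy type. Indeed, Fu, Gong, Ivanov and Li \cite{FGIL} construct a smooth projective toric threefold $B$ and classes $u,v\in H^2(B;\Z)$ with $uv=0$ such that the bundles $P_\pm=\mathbb P(\C\oplus L_{u\pm v})$ are not homotopy equivalent. Both have rational cohomology $H^*(B)[\zeta]/(4\zeta^2-u^2-v^2)$, where $2\zeta$ is the vertical first Chern class, and this identification matches the integral classes. For large $\la$ the class $\zeta+\la[\om_B]$ contains a toric symplectic form on each of $P_\pm$.
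\end{rmk}

\NI{\bf Uniform bounds.}
Next we ask what controls the number of manifolds in Theorem \ref{thm:fin}. Put
$$
\theta=\inf\bigl\{Q(\al,a):\ \al\in\La,\ Q(\al,\al)\ge0,\ Q(\al,a)>0\bigr\},
$$
which is positive by the Hodge index theorem, and let $c_G$ be the Gromov width of $(M,\om)$. We use the two scale invariant quantities
$$
\mu=\frac{\bigl(\int_M\om^n\bigr)^{n-1}}{\theta^{\,n}},\qquad
\rho=\frac{\int_M\om^n}{c_G^{\,n}}\ \ge1 .
$$
The first depends only on the Hodge--Riemann lattice, and the second only on the symplectic manifold.

\begin{thm}\label{thm:count}
For each $n$ and $b$ there is a constant $C=C(n,b)$ with the following properties.
\begin{itemize}
\item[(i)] At most $(2+\mu)^C$ toric symplectic $2n$-manifolds have a given Hodge--Riemann lattice of rank $b$.
\item[(ii)] A symplectic $2n$-manifold with $b_2=b$ has at most $(2\rho)^C$ toric structures.
\end{itemize}
\end{thm}

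Part (ii) is a uniform version of \cite[Prop.~3.1]{McD}; in dimension four there are explicit counts in \cite{KKP2}. The bound does not deteriorate when $Q$ becomes nearly degenerate, as happens for a very small one point blow up with $n\ge3$. Polynomial growth does occur: the product of two spheres of areas $\la\ge1$ and $1$ has $\mu=\rho=2\la$ and carries $\lceil\la\rceil$ toric structures \cite{KKP}. We do not determine the best exponent $C$.
\MS

\NI{\bf Thick and thin manifolds.}
If we only want to control the complex variety $M_\De$, then we can discard the ring altogether. By a {\bf toric fibration} of $M_\De$ we mean a toric morphism with connected fibers onto a projective toric variety, possibly singular, of complex dimension strictly between $0$ and $n$.

\begin{thm}\label{thm:thick}
For each $n$ and $b$ there are constants $C$ and $\rho_0$ such that the toric symplectic $2n$-manifolds with $b_2=b$ satisfy the following.
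\begin{itemize}
\item[(i)] For each $r\ge1$, those with $\rho\le r$ have at most $(2r)^C$ different fans. In particular they fall into finitely many symplectic deformation classes.
\item[(ii)] Each one with $\rho>\rho_0$ admits a toric fibration.
\end{itemize}
\end{thm}

Taking $r=\max(1,\rho_0)$, we obtain a statement in which no symplectic form appears.

\begin{cor}\label{cor:fib}
All but finitely many smooth projective toric varieties of given dimension and Picard number admit a toric fibration. Hence only finitely many of them have the property that every nontrivial nef line bundle is big.
\end{cor}

\begin{rmk}\rm (i) The exceptional varieties in Corollary \ref{cor:fib} are not just the projective spaces. Fujino and Sato \cite{FS} construct examples for all $n\ge3$ and $b\ge5$, and Rossi and Terracini \cite{RT} do so for $n\ge4$ and $b=4$.
\MS

\NI (ii) The closest results to Theorem \ref{thm:thick}(i) that we know are those of Fujita--Kitabeppu--Mitsuishi \cite[\S5.1]{FKM}, which bound the conormals along certain Hausdorff convergent sequences of smooth polytopes, and the finiteness theorem in \cite{BH} for smooth lattice polytopes with a given number of lattice points.
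\MS

\NI (iii) Here smoothness is essential, as one sees from the triangles with vertices $(0,0),(1,0),(0,s)$, where $s\in[1,2]$ is rational.
\end{rmk}

We have not been able to answer the following question, in which $[\om]$ is dropped and the conclusion is weakened accordingly.

\begin{quest}
Do the toric symplectic manifolds with a given integral cohomology ring fall into finitely many diffeomorphism types?
\end{quest}

By Theorem \ref{thm:thick}, along any infinite sequence of pairwise nondiffeomorphic examples we would have $\rho\to\infty$, and almost all of them would fiber.
\MS

\NI{\bf Organization of the paper.}
We prove Theorem \ref{thm:fin} in \S\ref{s:fin}. Theorem \ref{thm:thick} is proved in \S\ref{s:fan} by an elementary argument with the fan. In \S\ref{s:count} we show that the toric divisors are shortest vectors in suitable cosets of $\La$, and deduce Theorem \ref{thm:count}.

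\section{Finiteness without Chern classes}\label{s:fin}

\subsection{Putting the polytope in a box}

For $u\in\ft$ let
$$
w(u)=\max_{\xi\in\De}\langle u,\xi\rangle-\min_{\xi\in\De}\langle u,\xi\rangle
$$
be the width of $\De$ in the direction $u$. A basis of $\ft_\Z$ identifies $\ft$ and $\ft^*$ with $\R^n$. We write $u^j$ for the coordinates of $u$, and $|u|$ and $u\cdot u'$ for the Euclidean norm and inner product. The next lemma is standard in the geometry of numbers; cf. \cite{BV}.

\begin{lemma}\label{le:box}
There is $\ga=\ga(n)\ge1$ such that for every $\De$ the lattice $\ft_\Z$ has a basis $e_1,\dots,e_n$ whose widths $w_j=w(e_j)$ satisfy
\begin{equation}\label{eq:box}
w_1\le\dots\le w_n,\qquad \Vol(\De)\le w_1\cdots w_n\le\ga\Vol(\De).
\end{equation}
In the corresponding coordinates:
\begin{itemize}
\item[(i)] $|u^j|\,w_j\le\ga\,w(u)$ for all $u\in\ft$ and all $j$;
\item[(ii)] $\De$ contains a Euclidean ball of radius $w_1/(2n\ga)$.
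\end{itemize}
\end{lemma}

\begin{proof}
By John's theorem there is an ellipsoid $E\subset\De$ whose concentric dilate by the factor $n$ contains $\De$. The width function of $E$ is a Euclidean norm on $\ft$, for which the covolume of $\ft_\Z$ is a dimensional constant times $\Vol(E)$. Hermite's inequality gives a lattice basis such that the product of its norms is at most a dimensional constant times the covolume. This proves the upper bound in \eqref{eq:box}. The lower bound holds because $\De$ lies in a box with sides $w_j$.

If $u^j\ne0$, each line parallel to the $j$th axis meets $\De$ in a segment of length at most $w(u)/|u^j|$. Hence $\Vol(\De)\le (w(u)/|u^j|)\prod_{k\ne j}w_k$, which gives (i). The volume of a convex body is at most its inradius times its surface area. The surface area of $\De$ is at most that of the box, and so at most $2n\,w_2\cdots w_n$. This gives (ii).
\end{proof}

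From now on we fix such a basis for each $\De$, and define the {\bf eccentricity}
$$
\tau=w_n/w_1\ge1 .
$$

\subsection{The Hodge--Riemann lattice}

Let $M=M_\De$, not necessarily smooth. It satisfies Poincar\'e duality over $\Q$, so that
$$
\La=\Bigl\{\al\in H^2(M;\Q):\ \textstyle\int_M\al\beta\in\Z\ \text{ for all }\beta\in H^{2n-2}(M;\Z)\Bigr\}
$$
is a lattice in $H^2(M;\R)$. It equals $H^2(M;\Z)$ when $\De$ is smooth. We define $a$, $Q$, $\theta$ and $\mu$ as before. The ring $H^*(M;\Z)$ and the class $[\om]$ determine $n$, and also the functional $\int_M$, since $H^{2n}(M;\Z)\cong\Z$ and $\int_M\om^n>0$. Therefore they determine $(\La,a,Q)$.

Let $x_i\in\La$ be dual to the divisor that lies over $F_i$. We need three standard facts; see \cite[Ch.~12, 13]{CLS} and \cite{Tim}.

First, the $x_i$ span $H^2(M;\R)$, we have $a=\sum\ka_ix_i$, and the linear relations among the $x_i$ are exactly
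\begin{equation}\label{eq:rel}
\sum_i\langle\eta_i,\xi\rangle\,x_i=0,\qquad\xi\in\ft^*.
\end{equation}
Thus $N=n+b$, where $b$ is the rank of $\La$. If $\De$ is smooth, the sequence $0\to\ft^*_\Z\to\Z^N\to\La\to0$ given by the $\eta_i$ and the $x_i$ is exact.

Second, the numbers $v_i=Q(x_i,a)$ and $q_{ij}=Q(x_i,x_j)$ are given by Euclidean volumes:
\begin{equation}\label{eq:vol}
v_i=(n-1)!\,\frac{\Vol_{n-1}(F_i)}{|\eta_i|},\qquad
q_{ij}=(n-2)!\,\frac{\Vol_{n-2}(F_i\cap F_j)}{|\eta_i\wedge\eta_j|}\quad(i\ne j).
\end{equation}
Here $q_{ij}=0$ if the two facets are disjoint, and $|\eta_i\wedge\eta_j|\ge1$ if they meet. Taking $\xi=\eta_j$ in \eqref{eq:rel} and pairing with $x_j$, we find
\begin{equation}\label{eq:diag}
|q_{jj}|\le\sum_{i\ne j}\frac{|\eta_i|}{|\eta_j|}\,q_{ij}.
\end{equation}

Third, by the Hodge index theorem $Q$ is negative definite on the orthogonal complement of $a$. Hence
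$$
G(\al,\beta)=\frac{2\,Q(\al,a)\,Q(\beta,a)}{Q(a,a)}-Q(\al,\beta)
$$
is positive definite. We write $\|\al\|^2=G(\al,\al)$. If $Q(\al,\al)\ge0$ then $\|\al\|^2\le2Q(\al,a)^2/Q(a,a)$. Since $\La$ is discrete, this shows that $\theta>0$.

The first fact has the following consequence, which was observed in the proof of \cite[Prop.~3.1]{McD}.

\begin{lemma}\label{le:recon}
The class $a$ and the lists $(x_i)$ and $(\eta_i)$ determine $\De$ up to translation. If $\De$ is smooth, the list $(x_i)$ determines $(\eta_i)$ up to $GL(n,\Z)$.
\end{lemma}

\begin{proof}
By \eqref{eq:rel}, two solutions of $\sum\ka_ix_i=a$ differ by a vector $(\langle\eta_i,\xi\rangle)_i$. The second claim follows from the exact sequence.
\end{proof}

The next estimate takes the place of the hypotheses on the Chern classes.

\begin{lemma}\label{le:long}
We have $w_n\le\ga\,Q(a,a)/\theta$ and $\tau\le n!\,\ga^n\mu$.
\end{lemma}

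\begin{proof}
Let $I_+$ and $I_-$ be the sets of $i$ for which the last coordinate $\eta_i^n$ is positive and negative, respectively. By \eqref{eq:rel},
$$
D:=\sum_{i\in I_+}\eta_i^n\,x_i=\sum_{j\in I_-}|\eta_j^n|\,x_j\ \in\La .
$$
Using one expression for each factor, we get
$$
Q(D,D)=\sum_{i\in I_+,\,j\in I_-}\eta_i^n\,|\eta_j^n|\,q_{ij}\ge0 .
$$
Let $\mathrm{pr}$ forget the last coordinate. The images of the facets $F_i$, $i\in I_+$, tile $\mathrm{pr}(\De)$, and $\mathrm{pr}$ multiplies the volume of $F_i$ by $\eta_i^n/|\eta_i|$. So \eqref{eq:vol} gives $Q(D,a)=(n-1)!\Vol_{n-1}(\mathrm{pr}\,\De)>0$. Therefore
$$
\theta\le Q(D,a)\le(n-1)!\,w_1\cdots w_{n-1}\le\ga\,Q(a,a)/w_n .
$$
For the second claim, note that $\Vol(\De)\le w_1w_n^{n-1}$, so that $\tau\le w_n^n/\Vol(\De)$.
\end{proof}

\NI{\bf Proof of Theorem \ref{thm:fin}.}
Fix $n$ and $(\La,a,Q)$, and for each polytope under consideration identify its Hodge--Riemann lattice with this one. Below, ``bounded'' means bounded in terms of these data. The number $N$ is fixed, and by Lemma \ref{le:long} the polytope $\De$ has bounded diameter in our coordinates. Hence all its faces have bounded volume, and \eqref{eq:vol} gives a constant $K$ with
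$$
0<v_i\le K/|\eta_i|,\qquad 0\le q_{ij}\le K\quad(i\ne j).
$$
Number the facets so that $\eta_1$ is a longest conormal. Then $|q_{11}|\le NK$ by \eqref{eq:diag}, so that $\|x_1\|^2=2v_1^2/Q(a,a)-q_{11}$ is bounded. Thus $x_1$ lies in a fixed finite subset of $\La$, and the positive number $v_1=Q(x_1,a)$ is bounded away from zero. It follows that $|\eta_1|\le K/v_1$ is bounded.

Now all the conormals are bounded. Applying \eqref{eq:diag} again, we see that every $\|x_i\|$ is bounded. So there are finitely many possibilities for the lists $(\eta_i)$ and $(x_i)$, and Lemma \ref{le:recon} completes the proof. \QED

\section{The fan of a smooth polytope}\label{s:fan}

In the rest of the paper $\De$ is smooth. The Gromov width of $M_\De$ is then comparable to the lattice width $w_\De=\min\{w(u):0\ne u\in\ft_\Z\}$. Precisely, there is $\eps_n>0$ depending only on $n$ such that
$$
\eps_n\,w_\De\le c_G\le w_\De .
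$$
The lower bound is due to Averkov--Hofscheier--Nill \cite{AHN}. They conjectured the upper bound, which was proved by Chary Bonala and Cupit-Foutou \cite{CC}. Lemma \ref{le:box}(i) gives $w_1/\ga\le w_\De\le w_1$. Together with \eqref{eq:box} this shows that
\begin{equation}\label{eq:rho}
\tau\le\ga\rho,\qquad\rho\le n!\,(\ga\tau/\eps_n)^n .
\end{equation}
So we may work with $\tau$ instead of $\rho$.

\subsection{Gaps among the distances to the facets}

For $I\subset\{1,\dots,N\}$ put $F_I=\bigcap_{i\in I}F_i$, and let $\Cone(I)$ be the set of nonnegative combinations of the $\eta_i$, $i\in I$. The fan of $\De$ consists of the cones $\Cone(I)$ with $F_I\ne\emptyset$. Given $p\in\De$, define
$$
h_p(u)=\max_{\xi\in\De}\langle u,\xi-p\rangle .
$$
Then $0\le h_p(u)\le w(u)$. Smoothness enters through the following observation. Each $u\in\ft_\Z$ can be written as $u=\sum_{j\in J}c_j\eta_j$, where $F_J\ne\emptyset$ and the $c_j$ are positive {\it integers}. Since $u$ attains its maximum on $F_J$,
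\begin{equation}\label{eq:obs}
h_p(u)=\sum_{j\in J}c_j\,\ell_j(p),\qquad\text{and so}\quad\ell_j(p)\le h_p(u)\ \text{ for all } j\in J .
\end{equation}

\begin{lemma}\label{le:gap}
Let $p\in\De$ and $S\subset\{1,\dots,N\}$. Suppose that $\ell_j(p)>\sum_{i\in I}\ell_i(p)$ whenever $j\notin S$, $I\subset S$ and $|I|\le n$. Then each vector in $\Cone(S)$ lies in a cone $\Cone(I)$ of the fan with $I\subset S$.
\end{lemma}

\begin{proof}
Translate so that $p=0$; then $\ell_i(p)=\ka_i$. Let $0\ne u\in\Cone(S)$. Then $u$ is bounded above on the polyhedron $\De_S=\{\ell_i\ge0,\ i\in S\}$, and so attains its maximum at some $y\in\De_S$. By linear programming duality and Carath\'eodory's theorem, $u\in\Cone(I)$ for some $I\subset S$ such that $|I|\le n$ and $\ell_i(y)=0$ for all $i\in I$. We must show that $F_I\ne\emptyset$.

Consider the lattice vector $u'=\sum_{i\in I}\eta_i$, and write $u'=\sum_{j\in J}c_j\eta_j$ as in \eqref{eq:obs}. Because $h_p(u')\le\sum_{i\in I}\ka_i$, the hypothesis and \eqref{eq:obs} imply that $J\subset S$. Since $y\in\De_S$, it follows that
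$$
\sum_{i\in I}\ka_i=\langle u',y\rangle=\sum_{j\in J}c_j\langle\eta_j,y\rangle\le\sum_{j\in J}c_j\ka_j=h_p(u').
$$
Hence $\sum_{i\in I}\ell_i\le0$ at some point of $\De$. This point lies in $F_I$.
\end{proof}

Define the $n$-step Fibonacci numbers by $f_k=1$ for $k\le1$, and $f_k=f_{k-1}+\dots+f_{k-n}$ for $k\ge2$.

\begin{prop}\label{prop:fib}
If $\De$ is smooth with $n+b$ facets, then $0\le\ell_i\le f_b\,w_n$ on $\De$ for all $i$. Consequently
\begin{equation}\label{eq:eta}
|\eta_i^j|\le\ga f_b\,w_n/w_j\le\ga f_b\,\tau .
\end{equation}
\end{prop}

\begin{proof}
Fix $p\in\De$, and number the facets so that the values $d_i=\ell_i(p)$ are nondecreasing. Let $k_0$ be the number of $i$ with $d_i\le w_n$. Since $h_p(\pm e_j)\le w_n$, equation \eqref{eq:obs} shows that $\Cone(\{1,\dots,k_0\})=\ft$. In particular $k_0\ge n+1$.

We claim that $d_{k+1}\le d_k+\dots+d_{k-n+1}$ for $k_0\le k<N$. Otherwise Lemma \ref{le:gap} applies to $S=\{1,\dots,k\}$, and puts $\eta_{k+1}$ in a cone of the fan of which it is not a generator. This is impossible. By induction $d_{n+k}\le f_kw_n$ for $k\le b$, which proves the first statement. Since $w(\eta_i)=\max_\De\ell_i$, the second follows from Lemma \ref{le:box}(i).
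\end{proof}

\begin{rmk}\rm The constant $f_b$ is optimal up to a factor that depends only on $n$. Start at a vertex of the unit cube and make $k$ very small blow ups, each at the vertex where the $n$ most recently used facets meet. Then $b=n+k$, and the width of the last conormal is close to $f_{k+1}\ge n^{1-n}f_b$. The Hirzebruch surfaces show that the linear dependence on $\tau$ in \eqref{eq:eta} is also optimal.
\end{rmk}

\NI{\bf Proof of Theorem \ref{thm:thick}(i).}
By \eqref{eq:rho} and \eqref{eq:eta}, in a suitable basis all coordinates of all conormals are at most $\ga^2f_b\,r$ in absolute value. The fan is given by these $nN$ integers and a collection of subsets of $\{1,\dots,N\}$. So there are at most $2^{2^N}(2\ga^2f_b\,r+1)^{nN}$ fans. Finally, the vectors $\ka$ that give a particular fan form a convex set, so that the corresponding forms are deformation equivalent. \QED

\subsection{Thin polytopes}

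We now let $\tau$ tend to infinity. Lemma \ref{le:gap} will show that the limit of a suitable slice of $\De$ is the base of a fibration.
\MS

\NI{\bf Proof of Theorem \ref{thm:thick}(ii).}
If the statement is false then, by \eqref{eq:rho}, there is a sequence of smooth polytopes $\De^\nu$ with $N$ facets and $\tau\to\infty$, none of which gives a toric fibration. We pass to subsequences freely, and often suppress $\nu$. Rescale so that $w_n=1$. We may assume that the collection of $I$ with $F_I\ne\emptyset$ is constant. We may also assume that for some $1\le k<n$ the widths $w_1,\dots,w_k$ tend to zero, while $w_{k+1},\dots,w_n$ stay bounded away from zero.

Write $u\mapsto\bar u$ for the projection of $\ft=\R^k\times\R^{n-k}$ to its second factor. By \eqref{eq:eta} the integer vectors $\bar\eta_i$ are bounded, so we may take them to be independent of $\nu$. By \eqref{eq:box} and Fubini's theorem, some slice of $\De^\nu$ on which the first $k$ coordinates are constant has volume at least $w_{k+1}\cdots w_n/\ga$. Translate so that this slice contains the origin. It then has the form $\{0\}\times P^\nu$, where
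$$
P^\nu=\bigl\{y\in\R^{n-k}:\ \langle\bar\eta_i,y\rangle\le\ka_i^\nu\ \text{ for all }i\bigr\}\subset[-1,1]^{n-k}.
$$
Proposition \ref{prop:fib} gives $0\le\ka_i^\nu\le f_b$, so we may assume that $\ka^\nu\to\ka$. Let $P$ be defined by the same inequalities with constants $\ka_i$. It is bounded, since $P^\nu$ is, and $\Vol(P)\ge\limsup\Vol(P^\nu)>0$. Thus $P$ is a polytope of dimension $n-k$ with rational normal fan. (It need not be simple.)

Fix $I$ such that $F_I$ is a vertex, and put $u=\sum_{i\in I}\eta_i$. Choose $y^\nu\in P^\nu$ maximizing $\bar u$, and put $p^\nu=(0,y^\nu)\in\De^\nu$. We may assume that $y^\nu\to y\in P$. Let
$$
S=\{i:\ \langle\bar\eta_i,y\rangle=\ka_i\}.
$$
Then $\ell_i(p^\nu)$ tends to zero for $i\in S$, and to a positive limit for $i\notin S$. Hence for large $\nu$ the following hold.
\begin{itemize}
\item The pair $p^\nu,S$ satisfies the hypothesis of Lemma \ref{le:gap}.
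\item $\Cone(S)$ contains $\R^k\times\{0\}$. This follows from \eqref{eq:obs}, because $h_{p^\nu}(\pm e_j)\le w_j\to0$ for $j\le k$.
\item $\bar u$ is a nonnegative combination of the $\bar\eta_i$, $i\in S$. Indeed, by the choice of $y^\nu$ it is such a combination of the $\bar\eta_i$ with $\ell_i(p^\nu)=0$.
\end{itemize}
The last two statements give $u\in\Cone(S)$. By Lemma \ref{le:gap}, $u$ lies in a cone of the fan whose generators belong to $S$. But $u$ is an interior point of the maximal cone $\Cone(I)$. Therefore $I\subset S$, which means that the projection takes $\Cone(I)$ into the normal cone of $P$ at $y$.

Repeating this for each vertex, we find that for large $\nu$ the projection is a map from the fan of $\De^\nu$ to the normal fan of $P$. It is surjective on lattices, and hence defines a toric fibration of $M_{\De^\nu}$ over the toric variety of $P$. This is a contradiction. \QED

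\section{Counting toric structures}\label{s:count}

The proof of Theorem \ref{thm:fin} places the $x_i$ in a ball in $\La$. When $Q$ is nearly degenerate this ball contains very many lattice points, so a different argument is needed for Theorem \ref{thm:count}. We use the following result, which is modeled on Voronoi's description of short vectors by their classes modulo $2$.

\begin{prop}\label{prop:short}
There is $C=C(n,b)$ such that, for every smooth $\De$ with $n+b$ facets and every integer $m\ge(2\tau)^C$, each $x_i$ is the unique shortest vector of the coset $x_i+m\La$ in the norm $\|\cdot\|$.
\end{prop}

Rescaling $\om$ multiplies the norm by a constant, so we assume that $Q(a,a)=1$. We write $A\lesssim B$ to mean that $A\le(2\tau)^CB$ for some $C$ depending only on $n$ and $b$. By \eqref{eq:box} and \eqref{eq:eta},
$$
1\lesssim w_j\lesssim1,\qquad 1\le|\eta_i|\lesssim1 .
$$
By Lemma \ref{le:box}(ii) we may translate $\De$ so that it contains the ball of radius $2\delta$ about the origin, where $\delta\gtrsim1$. Then $2\delta|\eta_i|\le\ka_i\lesssim1$. Put
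$$
s_j=\sum_{i\ne j}q_{ij}.
$$
By \eqref{eq:vol}, this is the surface area of $F_j$ up to factors $\lesssim1$. Equation \eqref{eq:diag} shows that $|q_{ij}|\lesssim s_j$ for all $i$, including $i=j$. Hence $v_j=\sum_i\ka_iq_{ij}\lesssim s_j$. Also $v_i\lesssim1$, because $\sum\ka_iv_i=1$. Therefore
\begin{equation}\label{eq:G}
|G(x_i,x_j)|=|2v_iv_j-q_{ij}|\lesssim s_j\qquad\text{for all }i,j .
\end{equation}

\subsection{Lower bounds for the norm}

Our aim is to bound $\|\sum c_jx_j\|^2$ from below by $\sum c_j^2s_j$, for a good choice of the coefficients $c_j$. The first step adapts the usual proof of Zariski's lemma on the fibers of a surface.

\begin{lemma}\label{le:trace}
If $\al=\sum c_jx_j$ with $c_j\in\R$, then
$$
\sum_jc_j^2s_j\ \lesssim\ \|\al\|^2+\Bigl(\sum_j|c_j|\,v_j\Bigr)^2 .
$$
\end{lemma}

\begin{proof}
Put $z_i=\ka_i-\delta|\eta_i|$, so that $\delta\le z_i\lesssim1$. Equation \eqref{eq:rel} with $\xi=\eta_j/|\eta_j|$ gives
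$$
\sum_i|\eta_i|\,q_{ij}=\sum_{i\ne j}\Bigl(|\eta_i|-\frac{\eta_i\cdot\eta_j}{|\eta_j|}\Bigr)q_{ij}.
$$
If $i\ne j$ and $q_{ij}\ne0$, then $|\eta_i|^2|\eta_j|^2-(\eta_i\cdot\eta_j)^2\ge1$, so the bracket is at least $1/(2|\eta_i||\eta_j|^2)$. Hence there is $\eps\gtrsim1$ such that
$$
\sum_iz_iq_{ij}=v_j-\delta\sum_i|\eta_i|\,q_{ij}\le v_j-\eps s_j\qquad\text{for all }j.
$$
For $i\ne j$ we have $q_{ij}\ge0$ and $2c_ic_j\le c_i^2z_j/z_i+c_j^2z_i/z_j$. Therefore
$$
-\|\al\|^2\le Q(\al,\al)\le\sum_j\frac{c_j^2}{z_j}\sum_iz_iq_{ij}\le\sum_j\frac{c_j^2}{z_j}\,(v_j-\eps s_j).
$$
So there is $K\lesssim1$ with
\begin{equation}\label{eq:K}
\sum_jc_j^2s_j\le K\|\al\|^2+K\sum_jc_j^2v_j .
\end{equation}
The isoperimetric inequality for $F_j$ gives $s_j\gtrsim v_j^{(n-2)/(n-1)}$, that is, $v_j\lesssim v_j^{1/(n-1)}s_j$. Hence there is $v_0\gtrsim1$ such that $Kv_j\le s_j/2$ whenever $v_j\le v_0$. The terms on the right of \eqref{eq:K} with $v_j\le v_0$ can thus be absorbed on the left. For the others, $c_j^2v_j\le(c_jv_j)^2/v_0$.
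\end{proof}

To control the last term in Lemma \ref{le:trace} we use the stability theorem for the Brunn--Minkowski inequality of Figalli, Maggi and Pratelli \cite{FMP}. Given convex bodies $E,E'\subset\R^n$, put
$$
\la=\Bigl(\frac{\Vol E}{\Vol E'}\Bigr)^{1/n},\qquad
\beta=\frac{\Vol(E+E')^{1/n}}{\Vol(E)^{1/n}+\Vol(E')^{1/n}}-1 .
$$
Their theorem states that there is a vector $\xi$ for which the symmetric difference satisfies
\begin{equation}\label{eq:FMP}
\Vol\bigl(E\,\triangle\,(\xi+\la E')\bigr)\le C_n\Vol(E)\sqrt{\beta\max(\la,\la^{-1})},
\end{equation}
where $C_n$ depends only on $n$.

\begin{lemma}\label{le:stab}
Every $\al\in H^2(M;\R)$ can be written as $\sum c_jx_j$ with $\sum|c_j|\,v_j\lesssim\|\al\|$.
\end{lemma}

\begin{proof}
This holds for $a=\sum\ka_jx_j$, since $\sum\ka_jv_j=1=\|a\|$. Splitting $\al$ orthogonally, we may therefore assume that $Q(\al,a)=0$. Choose any expression $\al=\sum c_jx_j$. We now let $\eps\to0^+$, keeping $\De$ and $c$ fixed.

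The polytopes $E=\De(\ka+\eps c)$ and $E'=\De(\ka-\eps c)$ have the same fan as $\De$, so $E+E'=2\De$. Their volumes, multiplied by $n!$, are
$$
\int_M(a\pm\eps\al)^n=1-\tbinom n2\,\eps^2\|\al\|^2+O(\eps^3).
$$
Thus $\la=1+O(\eps^3)$ and $\beta=\frac{n-1}2\,\eps^2\|\al\|^2+O(\eps^3)$. By \eqref{eq:FMP} there are vectors $\xi_\eps$ with
$$
\Vol\bigl(E\,\triangle\,(\xi_\eps+\la E')\bigr)\le C_n'\,\eps\|\al\|+o(\eps),
$$
where $C_n'$ depends only on $n$. Since $E$ and $\la E'$ differ from $\De$ by sets of volume $O(\eps)$, so does $\xi_\eps+\De$. Hence $\xi_\eps=O(\eps)$, and along a subsequence $\xi_\eps/2\eps$ converges to some $\xi$.

The $j$th support constants of $E$ and $\xi_\eps+\la E'$ then differ by $2\eps(c_j-\langle\eta_j,\xi\rangle)+o(\eps)$. By \eqref{eq:vol}, the symmetric difference has volume
$$
\frac{2\eps}{(n-1)!}\sum_j\bigl|c_j-\langle\eta_j,\xi\rangle\bigr|\,v_j+o(\eps).
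$$
So the coefficients $c_j-\langle\eta_j,\xi\rangle$ satisfy the required bound. They represent $\al$ by \eqref{eq:rel}.
\end{proof}

\subsection{Shortest vectors}

It remains to combine these real estimates with the integrality of $\al$.
\MS

\NI{\bf Proof of Proposition \ref{prop:short}.}
Among the sets $I$ for which $(\eta_i)_{i\in I}$ is a basis of the vector space $\ft$, choose one that maximizes $\sum_{i\in I}s_i$. Write $\eta_j=\sum_{i\in I}\la_{ji}\eta_i$, and let $d=|\det(\eta_i)_{i\in I}|$. Then $d\lesssim1$, $|\la_{ji}|\lesssim1$ and $d\la_{ji}\in\Z$. If $\la_{ji}\ne0$ we may exchange $i$ for $j$, so that $s_j\le s_i$ by maximality.

Let $\al\in\La$. By \eqref{eq:rel} there is a unique expression $\al=\sum\hat c_jx_j$ with $\hat c_i=0$ for $i\in I$. It is obtained from any other expression $\al=\sum c_jx_j$ by the formula
$$
\hat c_j=c_j-\sum_{i\in I}\la_{ji}\,c_i .
$$
Taking the $c_j$ to be integers, we see that $d\hat c_j\in\Z$, and hence $|\hat c_j|\le d\,\hat c_j^{\,2}$. Taking them instead from Lemma \ref{le:stab}, and using Lemma \ref{le:trace}, we see that
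$$
\sum_j\hat c_j^{\,2}s_j\lesssim\sum_jc_j^2s_j\lesssim\|\al\|^2 .
$$
Therefore, by \eqref{eq:G}, for every $i$ we have
$$
|G(x_i,\al)|\lesssim\sum_j|\hat c_j|\,s_j\le d\sum_j\hat c_j^{\,2}s_j\lesssim\|\al\|^2 .
$$
If $C$ is large enough and $m\ge(2\tau)^C$, it follows that
$$
\|x_i+m\al\|^2-\|x_i\|^2=m\bigl(m\|\al\|^2+2G(x_i,\al)\bigr)>0
$$
for all nonzero $\al\in\La$. \QED
\MS

\NI{\bf Proof of Theorem \ref{thm:count}.}
Fix $(\La,a,Q)$ of rank $b$ and a number $\tau_0\ge1$. Consider the toric symplectic $2n$-manifolds that have this Hodge--Riemann lattice and satisfy $\tau\le\tau_0$. Put $m=\lceil(2\tau_0)^C\rceil$, with $C$ as in Proposition \ref{prop:short}. The norm on $\La$ is the same for all these manifolds, so each list $(x_1,\dots,x_N)$ is determined by its image in $(\La/m\La)^N$. By Lemma \ref{le:recon} this list determines the manifold. Hence there are at most $m^{b(n+b)}$ of them.

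For (i) we may take $\tau_0=n!\,\ga^n\mu$, by Lemma \ref{le:long}. For (ii), all toric structures on $(M,\om)$ have the same Hodge--Riemann lattice and the same $\rho$, and by \eqref{eq:rho} we may take $\tau_0=\ga\rho$. Enlarging $C$ gives the stated bounds. \QED

\begin{thebibliography}{99}

\bibitem{AHN} G. Averkov, J. Hofscheier and B. Nill, Generalized flatness constants, spanning lattice polytopes, and the Gromov width, {\it Manuscripta Math.} {\bf 170} (2023), 147--165.

\bibitem{BV} I. B\'ar\'any and A. Vershik, On the number of convex lattice polytopes, {\it Geom. Funct. Anal.} {\bf 2} (1992), 381--393.

\bibitem{BH} T. Bogart, C. Haase, M. Hering, B. Lorenz, B. Nill, A. Paffenholz, G. Rote, F. Santos and H. Schenck, Few smooth $d$-polytopes with $n$ lattice points, arXiv:1010.3887.

\bibitem{CC} N. Chary Bonala and S. Cupit-Foutou, A note on the Gromov width of toric manifolds, arXiv:2211.04378.

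\bibitem{CLS} D. Cox, J. Little and H. Schenck, {\it Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem{Del} T. Delzant, Hamiltoniens p\'eriodiques et images convexes de l'application moment, {\it Bull. Soc. Math. France} {\bf 116} (1988), 315--339.

\bibitem{FMP} A. Figalli, F. Maggi and A. Pratelli, A refined Brunn--Minkowski inequality for convex sets, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 26} (2009), 2511--2519.

\bibitem{FGIL} X. Fu, T. Gong, S. O. Ivanov and Y. Li, Cohomological non-rigidity of toric manifolds, arXiv:2609.39707.

\bibitem{FS} O. Fujino and H. Sato, Smooth projective toric varieties whose nontrivial nef line bundles are big, arXiv:0810.4279.

\bibitem{FKM} H. Fujita, Y. Kitabeppu and A. Mitsuishi, Distance functions on convex bodies and symplectic toric manifolds, arXiv:2003.02293.

\bibitem{KKP} Y. Karshon, L. Kessler and M. Pinsonnault, A compact symplectic four-manifold admits only finitely many inequivalent toric actions, {\it J. Symplectic Geom.} {\bf 5} (2007), 139--166.

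\bibitem{KKP2} Y. Karshon, L. Kessler and M. Pinsonnault, Counting toric actions on symplectic four-manifolds, {\it C. R. Math. Acad. Sci. Soc. R. Can.} {\bf 37} (2015), 33--40.

\bibitem{LT} E. Lerman and S. Tolman, Hamiltonian torus actions on symplectic orbifolds and toric varieties, {\it Trans. Amer. Math. Soc.} {\bf 349} (1997), 4201--4230.

\bibitem{MS} M. Masuda and D. Y. Suh, Classification problems of toric manifolds via topology, arXiv:0709.4579.

\bibitem{McD} D. McDuff, The topology of toric symplectic manifolds, {\it Geom. Topol.} {\bf 15} (2011), 145--190; arXiv:1004.3227.

\bibitem{PT} M. Pabiniak and S. Tolman, Symplectic cohomological rigidity via toric degenerations, arXiv:2002.12434.

\bibitem{RT} M. Rossi and L. Terracini, Fibration and classification of smooth projective toric varieties of low Picard number, arXiv:1507.00493.

\bibitem{Tim} V. Timorin, An analogue of the Hodge--Riemann relations for simple convex polytopes, {\it Russian Math. Surveys} {\bf 54} (1999), 381--426.

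\end{thebibliography}

\end{document}
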